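\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\tu}{\widetilde{\mathbf u}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Radial flows with sublinear bulk viscosity]{Global Existence of Strong and Weak Solutions to the Radially Symmetric 2D Compressible Navier--Stokes--Poisson System with Sublinear Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional compressible Navier--Stokes and Navier--Stokes--Poisson systems with constant shear viscosity and bulk viscosity $\rho^\beta$. Global strong solvability for large data has so far required $\beta\ge1$, even under radial symmetry. We prove that radial flows in a disc, centre included, exist globally and have bounded density for every $\beta\in[\frac12,1]$ and every adiabatic exponent $\gamma>1$. The data may be arbitrarily large and may contain vacuum. The endpoint $\beta=\frac12$ is the exponent at which the energy is scale invariant.

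The proof rests on two comparison principles. A maximum principle for a localized momentum potential shows that each new maximum of the density requires a definite amount of convective stress. An inequality between pairs of particles prevents dense layers from enclosing cavities, which allows this stress to be bounded by the energy dissipation.
\end{abstract}

\maketitle

\section{Introduction}

A viscous barotropic gas of charged particles in the plane is described by
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\Div(\rho\bu)=0,\\
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla P=\mu\Delta\bu+\nabla\big((\mu+\lambda(\rho))\Div\bu\big)+\kappa\rho\nabla\Phi,\\
\Delta\Phi=\rho-b .
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$ and the electric potential $\Phi$, and $b$ is the doping profile. The choice $\kappa=1$ gives the Navier--Stokes--Poisson system. For $\kappa=0$ the last equation is discarded and \eqref{sys} is the Navier--Stokes system. We use the constitutive laws of Vaigant and Kazhikhov,
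\[
P=\rho^\gamma\quad(\gamma>1),\qquad \mu=\text{constant}>0,\qquad \lambda=\rho^\beta .
\]
The fluid fills the unit disc $\Omega$. We prescribe
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho\bu|_{t=0}=\rho_0\bu_0,
\end{equation}
and the Navier-slip and Neumann conditions
\begin{equation}\label{bc}
\bu\cdot n=0,\qquad \operatorname{curl}\bu=-A\,\bu\cdot n^\perp,\qquad \partial_n\Phi=0\qquad\text{on }\partial\Omega,
\end{equation}
where $A\ge0$ is a constant. The data are always radial: with $r=|x|$,
\begin{equation}\label{rad}
\rho_0=\rho_0(r),\qquad \bu_0=u_0(r)\frac xr,\qquad 0<b=b(r)\in H^2(\Omega),\qquad \kappa\int_\Omega(\rho_0-b)\,dx=0 .
\end{equation}
For a radial field the first two conditions in \eqref{bc} are equivalent to $\bu|_{\partial\Omega}=0$. Our solutions therefore solve the no-slip problem too.

The central question about this model is how small $\beta$ can be. Vaigant and Kazhikhov \cite{VK} constructed global strong solutions with large data for $\beta>3$, and Jiu, Wang and Xin \cite{JWX} allowed vacuum. Huang and Li \cite{HL} reached $\beta>\frac43$ on the torus. Fan, Li and Li \cite{FLL} obtained the same range under slip conditions. Recently Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2} covered every $\beta>1$. The case $\beta=1$ was then settled by Fan, Huang and Lei \cite{FHL} on the torus and by Li, Liang and Ye \cite{LLY} in the plane.

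For $\kappa=1$, Du and Zhao \cite{DZ} proved global existence of strong and weak solutions in simply connected domains when $\beta>\frac43$. Their paper is the starting point of this one. The theory of \cite{FJLL1,FJLL2} has since been carried over to the Poisson coupling by Han and Peng \cite{HP} and by Wang and Zhang \cite{WZ}.

Radial symmetry has not led below $\beta=1$ either. Huang, Su, Yan and Yu \cite{HSYY} treated the disc for $\beta>1$. Huang and Meng \cite{HM}, whose work is the closest to ours, obtained $\beta\ge1$ with vacuum and swirl. For $0<\beta<1$ they need a small initial density, and other results in that range need small energy; see the account in \cite{LLY}. Large radial solutions are also known when the shear viscosity is itself a suitable power of the density \cite{HLM,Li}, which is a different model. The centre is a real source of difficulty: in three dimensions, radial flows with constant viscosities can implode there \cite{MRRS}.

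To our knowledge, there is no global regularity theorem for large data with constant $\mu$ and a power $\beta<1$, with or without symmetry. We prove one for radial flows and all $\beta\ge\frac12$. The exponent $\frac12$ has an intrinsic meaning. A radial flow sees the viscosities only through $\nu=2\mu+\rho^\beta$. If $2\mu$ and the electric force are neglected, as is natural at high density, the equations are invariant under
\[
(\rho,\bu)\mapsto\big(R\rho,\,R^{\frac{\gamma-1}2}\bu\big)\big(R^{\frac{\gamma+1}2-\beta}x,\,R^{\gamma-\beta}t\big).
\]
This map multiplies the energy by $R^{2\beta-1}$. Hence $\beta\ge\frac12$ is exactly the range in which the energy is subcritical or critical.

Three difficulties have to be overcome.

First, the usual argument bounds the density by a potential of the momentum. The energy controls this potential only up to a logarithm, a loss which cannot be afforded at the critical exponent. We localize the potential in the mass variable and show that it obeys a maximum principle. It follows that the density can reach a new maximum $R$ only if the time integral of $\int\rho|\bu|^2r^{-2}dx$, taken near the centre, is at least of order $R^\beta$.

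Second, the direct bound for this integral is $R$ times the dissipation, which leads back to $\beta\ge1$. To gain from the bulk viscosity one needs Hardy's inequality with the weight $\nu(\rho)$, and that inequality fails when a dense layer surrounds a cavity. By comparing two particles we show that, near the centre, $\nu$ grows outwards at most like a small power of the radius. The only exceptions come from particles whose volume has shrunk by an exponentially large factor.

Third, such particles are present when the data contain vacuum, and they leave a logarithmic weight in Hardy's inequality. We remove it by testing the momentum equation with a logarithmic function of $|\bu|$ and $1/r$.

We write $L^p$, $W^{k,p}$ and $H^k$ for the usual spaces on $\Omega$, and $\dot f=f_t+\bu\cdot\nabla f$. The effective viscous flux is $F=\nu\Div\bu-P$. The size of the data is measured by a number
\[
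N_0\ge\|\rho_0\|_{L^\infty}+\|\rho_0\|_{L^1}^{-1}+\|\bu_0\|_{H^1}+\kappa\|b\|_{L^\infty}.
\]

\begin{defn}
A weak solution satisfies \eqref{bc}, and satisfies \eqref{sys}--\eqref{ic}, written in conservative form, in the sense of distributions. It is strong if all derivatives occurring in \eqref{sys} are locally integrable functions.
\end{defn}

\begin{thm}\label{thm1}
Let $\frac12\le\beta\le1$, $\gamma>1$ and $\kappa\in\{0,1\}$. Assume \eqref{rad} and
\begin{equation}\label{data}
\rho_0\in H^2,\qquad \inf\rho_0>0,\qquad \bu_0\in H^2\cap H^1_0 .
\end{equation}
Then \eqref{sys}--\eqref{bc} has a unique global strong solution such that, for all $T>0$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];H^2),\quad \rho_t\in C([0,T];H^1),\quad \inf_{\Omega\times[0,T]}\rho>0,\\
\bu\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad \bu_t\in C([0,T];L^2)\cap L^2(0,T;H^1).
\end{cases}
\end{equation}
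The solution is radial. With $C=C(\mu,\gamma,N_0,T)$,
\begin{equation}\label{bounds}
C^{-1}\inf\rho_0\le\rho\le C\qquad\text{on }\Omega\times[0,T].
\end{equation}
\end{thm}

The second theorem allows vacuum on an arbitrary radial set, which may contain the centre.

\begin{thm}\label{thm2}
In Theorem \ref{thm1}, replace \eqref{data} by $0\le\rho_0\in L^\infty$, $\rho_0\not\equiv0$, $\bu_0\in H^1_0$. Then there is a global radial weak solution satisfying \eqref{bounds} and, for all $T,p<\infty$,
\[
\rho\in C([0,T];L^p),\qquad \bu\in L^\infty(0,T;H^1_0)\cap L^1(0,T;W^{1,\infty}),\qquad F\in L^2(0,T;H^1).
\]
If moreover $\rho_0^\beta\in W^{1,q}$ for some $q\in(2,\infty)$, it can be taken strong, with $\rho\in L^\infty(0,T;W^{1,q})$ and $\bu\in L^{1+1/q}(0,T;W^{2,q})$.
\end{thm}

Without the electric force the upper bound does not depend on time. Any bounded set of data also admits a range of supercritical exponents.

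\begin{thm}\label{thm3}
Let $\kappa=0$. There is $\beta_0=\beta_0(\mu,\gamma,N_0)<\frac12$ such that Theorems \ref{thm1} and \ref{thm2} hold for $\beta_0\le\beta\le1$. Moreover, with $\bar\rho$ the mean of $\rho_0$ and with $C,c>0$ depending only on $\mu,\gamma,N_0$,
\[
\|\rho(t)\|_{L^\infty}\le C,\qquad \|\sqrt\rho\,\bu(t)\|_{L^2}+\|\rho(t)-\bar\rho\|_{L^2}\le Ce^{-ct}\qquad\text{for a.e. }t>0 .
\]
\end{thm}

\begin{rmk}
The proof uses radial symmetry, without swirl, in an essential way. We do not settle $\beta<1$ for general flows, nor a fixed $\beta<\frac12$ for all radial data. Uniqueness is asserted only for positive density.
\end{rmk}

The three steps above are combined by counting. Each doubling of the maximal density uses up a fixed amount of dissipation, so there are only finitely many doublings. Counting of this kind appears in \cite{LLY}. The function $\theta(\rho)$ below and the momentum potential go back to \cite{KS,VK}. The quantity in our two-particle inequality is an integral of the effective velocity familiar from one-dimensional flow and from \cite{BD}. The logarithmic multiplier is related to those of \cite{MV} and \cite{HL}. The higher estimates follow Hoff \cite{Hoff}, with the modified acceleration of \cite{DZ}.

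Section \ref{s2} contains the local theory and the radial form of the equations. The density is bounded in Section \ref{s3}, derivatives are estimated in Section \ref{s4}, and the theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We use the following standard local result. It is stated in \cite[Section 2]{FLL} for $\kappa=0$ and in \cite[Lemma 2.1]{DZ} for $\kappa=1$, and goes back to \cite{SS,Sol}.

\begin{lem}\label{local}
Let $\beta>0$, $\gamma>1$, and assume \eqref{rad} and \eqref{data}. Then \eqref{sys}--\eqref{bc} has a unique strong solution in the class \eqref{class} for some $T>0$. This time depends on the data only through $\|(\rho_0,\bu_0,b)\|_{H^2}$ and $\inf\rho_0$.
\end{lem}

The problem is invariant under rotations and reflections. By uniqueness, $\rho=\rho(r,t)$ and $\bu=u(r,t)x/r$. Put
\[
w=\frac ur,\qquad D=\Div\bu=u_r+w,\qquad g=\kappa\Phi_r=\frac\kappa r\int_0^r(\rho-b)s\,ds,\qquad \av f=\int_0^1f\,r\,dr .
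\]
Since $\Delta\bu=\nabla D$, the equations read
\begin{equation}\label{radial}
\dot\rho=-\rho D,\qquad \rho\dot u=F_r+\rho g,\qquad F=\nu D-P .
\end{equation}
The mass variable $m=\int_0^r\rho s\,ds$ is constant along particle paths. It ranges over $[0,M]$, where $M=\av{\rho_0}$, and $dm=\rho r\,dr$. For functions of $(m,t)$ the subscript $t$ denotes the material derivative. With $\theta=2\mu\log\rho+\rho^\beta/\beta$, \eqref{radial} becomes
\begin{equation}\label{lag}
\theta_t+P=-F,\qquad w_t=F_m+\frac gr-w^2 .
\end{equation}

\begin{lem}\label{fields}
A radial field $\bu\in H^1_0$ satisfies $|\nabla\bu|^2=u_r^2+w^2$ and
\begin{equation}\label{avg}
w(r)=\frac1{r^2}\int_0^rD\,s\,ds=\int_0^1D(\sigma r)\,\sigma\,d\sigma,\qquad \|u\|_{L^\infty}^2\le\av{D^2}.
\end{equation}
Moreover $\|\nabla\bu\|_{L^p}\le C\|D\|_{L^p}$ for $2\le p\le\infty$, and $\|\nabla^2\bu\|_{L^p}\le C_p\|\nabla D\|_{L^p}$ for $2\le p<\infty$.
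\end{lem}

\begin{proof}
Integrate $(ru)_r=rD$, and use the Cauchy--Schwarz and Minkowski inequalities. The last bound is the elliptic estimate for $\Delta\bu=\nabla D$.
\end{proof}

\begin{lem}\label{envelope}
If $\xi\in W^{1,1}(0,T;C[0,M])$, then $\max_m\xi$ is absolutely continuous. For a.e. $t$ its derivative equals $\xi_t(m,t)$ at every maximum point $m$.
\end{lem}

\begin{proof}
The maximum is a Lipschitz function on $C[0,M]$. If $m$ is a maximum point at time $t$, then $s\mapsto\max\xi(\cdot,s)-\xi(m,s)$ is minimal at $s=t$.
\end{proof}

\section{A Priori Estimates (I): Upper Bound for the Density}\label{s3}

In this section and the next, $\frac14\le\beta\le1$ and $(\rho,\bu)$ is a radial solution in the class \eqref{class} on $[0,T]$. In this section constants depend only on $\mu$, $\gamma$ and $N_0$, and on an upper bound for $T$ if $\kappa=1$. They do not depend on $\beta$ or on $\inf\rho_0$.

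Let $\cD(t)=\av{\nu D^2}$. By Lemma \ref{fields}, $\|u\|_{L^\infty}^2+\av{w^2}\le C\cD$. We record how strongly a particle has been compressed by means of
\[
\ell=\log_+(\rho V),\qquad
V(m)=\begin{cases}1/\rho(m,0),&\kappa=0,\\ \sup_{t\le T}1/\rho(m,t),&\kappa=1 .\end{cases}
\]

\begin{lem}\label{energy}
We have
\begin{equation}\label{en}
\sup_{t\le T}\av{\rho u^2+P+e^{\ell}}+\int_0^T\cD\,dt\le C .
\end{equation}
\end{lem}

\begin{proof}
Since $\partial_tg=-\kappa\rho u$ at fixed $r$, multiplying the momentum equation by $u$ gives
\[
\frac d{dt}\Big\langle\frac12\rho u^2+\frac P{\gamma-1}+\frac12g^2\Big\rangle+\cD=0 .
\]
Next, $\av{e^\ell}\le\frac12+\int_0^MV\,dm$. The last integral equals $\frac12$ if $\kappa=0$. If $\kappa=1$, the equation $(1/\rho)_t=D/\rho$ bounds it by $\frac12+\int_0^T\av{|D|}\,dt\le C$.
\end{proof}

The next five lemmas are stated under the hypothesis
\begin{equation}\label{H}
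R\ge R_0,\qquad R^{1-2\beta}\le2,\qquad \rho\le R\ \text{ on }\Omega\times[0,t_*],\qquad t_*\le T .
\end{equation}
Here $R_0>2N_0+2$ is a constant which will be enlarged finitely many times. The second condition is automatic for $\beta\ge\frac12$. Under \eqref{H}, on $[0,t_*]$,
\begin{equation}\label{basic}
\sqrt\rho\le C\nu,\qquad \frac{dP}{d\theta}=\frac{\gamma P}\nu\le2\gamma R^{\gamma-\frac12},\qquad \frac gr\le\frac{\kappa R}2,\qquad \frac{|g|}r\le CR .
\end{equation}
For $\eta\in(0,1)$, define
\[
r_R=\eta^{-2}R^{-\gamma/2},\qquad c_R(t)=\int_0^{r_R}\rho w^2\,r\,dr .
\]
We take $R_0$ so large that $r_R\le1$. The first step gives the price of a new maximum.

\begin{lem}\label{price}
The constants $\eta$ and $R_0$ can be chosen so that, if \eqref{H} holds and $\max\rho(\cdot,t_*)=R$, then
\[
\int_{(t_*-2)_+}^{t_*}c_R\,dt\ge\eta^5R^\beta .
\]
\end{lem}

\begin{proof}
In this proof $C$ does not depend on $\eta$, while $R_0$ does. Let $\rho(m_*,t_*)=R$, and set
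\[
\tau=R^{\beta-\gamma}\le1,\qquad d=\eta^{-2}R^{1-\gamma}\le\frac M2,\qquad I=[(t_*-2\tau)_+,t_*].
\]
Suppose that $\int_Ic_R\,dt<\eta^5R^\beta$.

\emph{Step 1: a localized potential.}
Let $\chi(m)=(1-|m-m_*|/d)_+$ and $J=[m_*-d,m_*+d]\cap[0,M]$. One of the points $m_*\pm d$ lies in $[0,M]$; call it $m_e$. Define
\[
\xi(m,t)=\int_m^{m_e}\chi w\,dm',\qquad m\in[0,M].
\]
By \eqref{lag}, an integration by parts and $\chi(m_e)=0$,
\begin{equation}\label{xi}
|\xi_t+\chi F|\le\cN(t):=\frac1d\int_J|F|\,dm+\int_J\Big(w^2+\frac{|g|}r\Big)dm .
\end{equation}
The regularity \eqref{class} gives $F\in L^2(0,T;H^2)$, so Lemma \ref{envelope} applies to $\pm\xi$.

By \eqref{en}, \eqref{basic} and $\nu\le CR^\beta$,
\begin{gather}
\frac1d\int_JP\,dm\le\frac Rd\av P\le C\eta^2R^\gamma,\qquad
\frac1d\int_J\nu|D|\,dm\le C\Big(\frac{R^{1+\beta}\cD}d\Big)^{1/2},\notag\\
\int_Jw^2dm\le c_R+r_R^{-2}\av{\rho u^2}\le c_R+C\eta^4R^\gamma,\qquad
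\int_J\frac{|g|}r\,dm\le CRd\le\eta R^\gamma .\label{w2}
\end{gather}
The last inequality holds for large $R_0$ because $\gamma>1$. Since $R^\gamma\tau=R^\beta$ and $R^{1+\beta}\tau/d=\eta^2R^{2\beta}$, integration over $I$ yields
\begin{equation}\label{N}
\int_I\cN\,dt\le C\eta R^\beta .
\end{equation}

\emph{Step 2: a maximum principle.}
For a.e. $t$ we have $\bu(t)\in C^1(\overline\Omega)$. At such a time, let $m$ be a maximum point of $\xi$ with $\chi(m)>0$. We claim that $D(m)\ge0$. Recall that $\xi_m=-\chi w$, and suppose $D(m)<0$.
\begin{itemize}
\item If $m=0$, then $w=D/2<0$ there, so $\xi$ increases to the right of $m$.
\item If $0<m\le M$, then $u=0$ there, either because $\xi_m=0$ or by the boundary condition. Hence $u_r<0$, so $w>0$ just to the left of $m$, and $\xi$ is larger there.
\end{itemize}
Both cases are impossible. In the same way $D\le0$ at a minimum point with $\chi>0$. As $-F=P-\nu D$, \eqref{xi} and Lemma \ref{envelope} give
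\begin{equation}\label{mp}
\frac d{dt}\max\xi\le R^\gamma+\cN,\qquad \frac d{dt}\min\xi\ge-\cN .
\end{equation}

Let $t\in I'=[(t_*-\tau)_+,t_*]$. If $t\ge\eta\tau$, there is $t'\in[t-\eta\tau,t]\subset I$ with $c_R(t')\le\eta^4R^\gamma$. By \eqref{w2} and \eqref{H},
\[
\|\xi(t')\|_{L^\infty}^2\le2d\int_Jw^2dm\le C\eta^2R\le C\eta^2R^{2\beta}.
\]
If $t<\eta\tau$, take $t'=0\in I$. Then $\|\xi(0)\|_{L^\infty}\le\int_0^1\rho_0|u_0|\,dr\le C\le\eta R^\beta$. Integrating \eqref{mp} from $t'$ to $t$ and using \eqref{N}, we get in both cases
\[
\|\xi(t)\|_{L^\infty}\le C\eta R^\beta\qquad(t\in I').
\]

\emph{Step 3: the particle $m_*$.}
Here $\chi=1$, so $\theta_t+P\le\xi_t+\cN$. Consequently,
\begin{equation}\label{part}
\theta(m_*,t_*)-\theta(m_*,s)+\int_s^{t_*}P(m_*,t)\,dt\le C\eta R^\beta\qquad(s\in I').
\end{equation}
If $\rho(m_*,s)=R/2$ for some $s\in I'$, the left side is at least $\int_{R/2}^R\rho^{\beta-1}d\rho\ge R^\beta/2$. Otherwise $\rho(m_*,\cdot)>R/2$ on $I'$. Since $\rho_0<R/2$, this forces $t_*>\tau$, and for $s=t_*-\tau$ the left side is at least $2^{-\gamma}R^\beta$. Either alternative contradicts \eqref{part} when $\eta$ is small.
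\end{proof}

From now on $\eta$ is fixed, and constants may depend on it. To bound $c_R$ from above, we first compare two particles.

\begin{lem}\label{two}
Assume \eqref{H}. Let $0<m_1<m_2\le M$, $h=m_2-m_1$ and $K=4\gamma R^{\gamma-\frac12}$. Then, on $[0,t_*]$,
\[
\theta(m_2)-\theta(m_1)+\int_{m_1}^{m_2}w\,dm\le Kh+2\mu\log_+V(m_1)+C_1\big(1+(Rh)^{\beta/\gamma}\big).
\]
\end{lem}

\begin{proof}
Write the left side as $y+z$, where $z$ is the integral, and the right side as $Kh+B$. Subscripts $1$ and $2$ denote values at $m_1$ and $m_2$. Since $1/\rho_1(0)\le V(m_1)$, we have $y+z\le B$ at $t=0$ if $C_1$ is large. By \eqref{lag} and \eqref{basic},
\[
(y+z)'\le P_1-P_2-\frac{z^2}h+\frac{\kappa Rh}2 .
\]
It suffices to show that the right side is nonpositive whenever $y+z\ge Kh+B$.

Suppose first that $y\le B$. Then $z\ge Kh$ and $y\ge-z$. By \eqref{basic}, $P_1-P_2\le Kz/2\le z^2/(2h)$. Also $Rh\le K^2h/2\le z^2/(2h)$, which settles this case.

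Suppose next that $y>B$. Then $P_2>P_1$, and this is enough if $\kappa=0$. If $\kappa=1$, put $\hat\rho=\max\{1,\rho_1\}$. Now $1/\rho_1\le V(m_1)$ at all times, so
\[
\theta(\hat\rho)-\theta(\rho_1)\le2\mu\log_+V(m_1)+4 .
\]
For $C_1\ge4(2\mu+1)$ it follows that
\[
C_1(Rh)^{\beta/\gamma}\le\theta(\rho_2)-\theta(\hat\rho)\le4(2\mu+1)(\rho_2^\beta-\hat\rho^\beta)\le C_1(\rho_2^\beta-\hat\rho^\beta).
\]
Because $\gamma/\beta>1$, we obtain $P_2-P_1\ge(\rho_2^\beta-\hat\rho^\beta)^{\gamma/\beta}\ge Rh$.
\end{proof}

In the next two lemmas the time $t\le t_*$ is fixed, and $\nu,\rho,\ell,\theta$ are regarded as functions of the radius.

\begin{lem}\label{mono}
Assume \eqref{H}. For $0<s<r\le r_R$,
\[
\nu(r)\le C\Big(\frac rs\Big)^{1/2}\big(\nu(s)+\ell(s)\big).
\]
\end{lem}

\begin{proof}
For $x\in(s,r]$ put $Y(x)=\max_{[s,x]}\nu$, and apply Lemma \ref{two} to the particles at the radii $s$ and $x$. We use three elementary facts. First, $\nu\le2\mu+1+\theta_+$. Second,
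\[
\theta+2\mu\log_+V\le4\rho^\beta+2\mu(\log_+\rho+\ell)\le C(\nu+\ell).
\]
Third, $Rh\le Rr_R^2\max_{[s,x]}\rho\le\max_{[s,x]}\rho$ for large $R_0$, so that $(Rh)^{\beta/\gamma}\le Y(x)^{1/\gamma}$. Therefore
\[
Y(x)\le C\big(\nu(s)+\ell(s)\big)+CY(x)^{1/\gamma}+\int_s^x(Kx'+|u|)\rho\,dx' .
\]
The term $CY^{1/\gamma}$ is absorbed by Young's inequality. In the integral, $\rho\le C\sqrt\rho\,Y$ by \eqref{basic}. Gronwall's inequality gives
\[
Y(r)\le C\big(\nu(s)+\ell(s)\big)\exp\Big(C\sqrt R\,Kr_R^2+C\int_s^r\sqrt\rho\,|u|\,dx\Big).
\]
Here $\sqrt R\,Kr_R^2=4\gamma\eta^{-4}$ is a constant. By \eqref{en}, the second term in the exponent is at most $C\sqrt{\log(r/s)}\le C+\frac12\log(r/s)$.
\end{proof}

This yields the weighted Hardy inequalities. Put $L(r)=\log(e/r)$.

\begin{lem}\label{hardy}
Assume \eqref{H}. Then
\begin{align}
\int_0^{r_R}\nu w^2\,r\,dr&\le C\cD+C\av{LD^2},\label{h1}\\
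c_R&\le C\sqrt R\,\cD+C\av{L^2D^2}.\label{h2}
\end{align}
\end{lem}

\begin{proof}
For $r\le r_R$ let $S_r=\{s\in(0,r):\ell(s)>4L(r)\}$. By \eqref{en}, $\int_{S_r}s\,ds\le Cr^4$. For $s\in(0,r)\setminus S_r$, Lemma \ref{mono} gives
\[
\nu(r)\le C(r/s)^{1/2}\big(\nu(s)+L(s)\big).
\]
Moreover $\rho\le C\min\{\sqrt R\,\nu,\nu^2\}$ by \eqref{basic}. Use the first entry of the minimum when $\nu(s)\ge L(s)$, and the second otherwise. We find that each of the pairs
\[
(a,a')=(\nu,\ \nu+L),\qquad (a,a')=(\rho,\ \sqrt R\,\nu+L^2)
\]
satisfies $a(r)\le C(r/s)\,a'(s)$ for $s\in(0,r)\setminus S_r$.

Split the integral in \eqref{avg} into the part outside $S_r$ and the part over $S_r$. This gives
\[
\sqrt{a(r)}\,|w(r)|\le C\int_0^1\big(\sqrt{a'}\,|D|\big)(\sigma r)\,\sigma^{1/2}d\sigma+C\sqrt{a(r)}\,\av{D^2}^{1/2}.
\]
Take the norm in $L^2((0,r_R),r\,dr)$. We have $\av{f(\sigma\,\cdot)^2}\le\sigma^{-2}\av{f^2}$, $\int_0^1\sigma^{-1/2}d\sigma=2$ and $\av a\le C$. Minkowski's inequality therefore gives $\int_0^{r_R}aw^2r\,dr\le C\av{a'D^2}+C\cD$.
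\end{proof}

The last term in \eqref{h2} turns out to be of lower order.

\begin{lem}\label{logw}
Assume \eqref{H}. Then
\[
\int_{(t_*-2)_+}^{t_*}\av{L^2D^2}\,dt\le C\log^2R .
\]
\end{lem}

\begin{proof}
Let $\delta=\min\{1,\mu\}/(8R)$, and define the following functions of $(r,u)$:
\[
Z=R^{-4\gamma}\Big(u^2+\frac{\delta^2}{r^2}\Big),\qquad \omega=\log^2(1+Z),\qquad \zeta=\frac Z{1+Z},\qquad \Psi=\int_0^u\omega(r,v)\,v\,dv .
\]
Note that $\zeta\le\min\{1,Z,\sqrt\omega\}$ and $Z\,d\omega/dZ=2\sqrt\omega\,\zeta\le2\omega$.

\emph{Step 1: properties of the multiplier.}
The partial derivative of $\Psi$ at fixed $u$ is
\[
\Psi_r=-\delta^2r^{-3}\big(\omega(r,u)-\omega(r,0)\big)\le0 .
\]
Thus $|\Psi_r|\le\delta^2r^{-3}\omega$. Since $|\partial_r\omega|\le4\omega/r$, we also have $|\Psi_r|\le2\omega u^2/r$. The geometric mean of these two bounds gives
\begin{equation}\label{m1}
|u\Psi_r|\le2\delta\,\omega w^2 .
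\end{equation}
For a.e. $t$, the function $\Psi(r,u(r))$ vanishes at $r=1$ and as $r\to0$. Its total derivative is $\Psi_r+\omega uu_r$, so $\av{\omega u_rw}=-\int_0^1\Psi_r\,dr\ge0$. Expanding $D^2=(u_r+w)^2$, we obtain
\begin{equation}\label{m2}
\av{\omega w^2}\le\av{\omega D^2}.
\end{equation}
Direct differentiation, with $u_r=D-w$, shows that
\begin{equation}\label{m3}
\Div(\omega\bu)=\tilde\omega D-4\sqrt\omega\,\zeta w,\qquad \tilde\omega:=\omega+2R^{-4\gamma}u^2\frac{d\omega}{dZ}\in[\omega,5\omega].
\end{equation}
Finally, the inequalities $\log_+\big(\delta/(rR^{2\gamma})\big)^2\le\sqrt\omega\le CZ^{1/4}$ give
\begin{equation}\label{m4}
\av\omega\le CR^{-2\gamma}(1+\|u\|_{L^\infty}),\qquad L\le\sqrt\omega+C\log R .
\end{equation}

\emph{Step 2: the weighted energy inequality.}
Multiply the momentum equation by $\omega u$. By \eqref{m3},
\[
\frac d{dt}\av{\rho\Psi}+\av{\nu\tilde\omega D^2}
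=4\av{\nu\sqrt\omega\,\zeta Dw}+\av{P(\tilde\omega D-4\sqrt\omega\,\zeta w)}+\av{\rho u\Psi_r}+\av{\rho g\omega u}.
\]
By Young's inequality, \eqref{basic}, \eqref{m1} and \eqref{m2}, the four terms on the right are bounded, in this order, by
\[
\tfrac14\av{\nu\omega D^2}+16\av{\nu\zeta^2w^2},\qquad
\tfrac\mu2\av{\omega D^2}+CR^{2\gamma}\av\omega,\qquad
\tfrac\mu4\av{\omega D^2},\qquad
CR^2\|u\|_{L^\infty}\av\omega .
\]
Since $\nu\ge2\mu$, \eqref{m4} yields
\[
\frac d{dt}\av{\rho\Psi}+\frac\mu2\av{\omega D^2}\le16\av{\nu\zeta^2w^2}+C(1+\cD).
\]
For $r>r_R$ we use $\nu\le C(1+\rho)$, $\zeta^2\le\min\{1,Z\}$ and $r_R^{-2}\le R^\gamma$:
\[
\int_{r_R}^1\nu\zeta^2w^2r\,dr\le C\av{w^2}+Cr_R^{-2}\|u\|_{L^\infty}^2R^{-4\gamma}\big(\av{\rho u^2}+Mr_R^{-2}\big)\le C\cD .
\]
For $r<r_R$ we use \eqref{h1}. By \eqref{m4}, the resulting term satisfies $C\av{LD^2}\le\frac\mu4\av{\omega D^2}+C\cD\log R$. Hence
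\begin{equation}\label{we}
\frac d{dt}\av{\rho\Psi}+\frac\mu4\av{\omega D^2}\le C(1+\cD)\log R .
\end{equation}

If $t_*\le3$, let $t'=0$. Otherwise use \eqref{en} to choose $t'\in[t_*-3,t_*-2]$ with $\cD(t')\le C$. In both cases $\|u(t')\|_{L^\infty}\le C$, so at that time $\av{\rho\Psi}\le R\|u\|_{L^\infty}^2\av\omega\le C$. Integrate \eqref{we} over $(t',t_*)$ and use $\Psi\ge0$ and $L^2\le2\omega+C\log^2R$.
\end{proof}

We can now count the doublings of the density.

\begin{prop}\label{upper}
There is a constant $R_*$, independent of $\beta\in[\frac14,1]$, such that $\rho<R_*$ on $\Omega\times[0,T]$ whenever $R_*^{1-2\beta}\le2$. If $\kappa=0$, it is also independent of $T$.
\end{prop}

\begin{proof}
Let $R_j=2^jR_0$. Suppose that the density reaches $R_n$ and that $R_n^{1-2\beta}\le2$. For $0\le j\le n$, let $t_j$ be the first time at which $\max\rho=R_j$. Then \eqref{H} holds for each pair $(R_j,t_j)$. Put $t_{-1}=0$ and $e_i=\int_{t_{i-1}}^{t_i}\cD\,dt$.

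If $i\le j$ and $t\in[t_{i-1},t_i]$, then $r_{R_j}\le r_{R_i}$. Applying \eqref{h2} at the level $R_i$, we get
\[
c_{R_j}(t)\le c_{R_i}(t)\le C\sqrt{R_i}\,\cD(t)+C\av{L^2D^2}.
\]
Integrate over $((t_j-2)_+,t_j)$. Lemmas \ref{price} and \ref{logw} give
\[
\eta^5R_j^\beta\le C\sum_{i=0}^j\sqrt{R_i}\,e_i+C\log^2R_j .
\]
Divide by $\sqrt{R_j}\le2R_j^\beta$ and sum over $j$. By \eqref{en},
\[
\frac{\eta^5}2(n+1)\le C\sum_{i=0}^ne_i\sum_{j\ge i}2^{(i-j)/2}+C\sum_{j\ge0}\frac{\log^2R_j}{\sqrt{R_j}}\le C .
\]
Thus $n<n_*$ for a constant integer $n_*$. Take $R_*=2^{n_*}R_0$.
\end{proof}

\section{A Priori Estimates (II): Lower and Higher Order Estimates}\label{s4}

Assume now that $\rho\le R_*$, and fix $q\in(2,\infty)$. Constants may also depend on $T$ and $q$, but not on $\inf\rho_0$ unless this is stated. The radial field $\tu=\dot\bu-\kappa\nabla\Phi$ vanishes on $\partial\Omega$. From \eqref{radial},
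\begin{equation}\label{Feq}
\rho\tu=\nabla F,\qquad \dot F=\nu\Div\tu+G,
\end{equation}
where
\[
G=\nu\big(\kappa(\rho-b)-|\nabla\bu|^2\big)-\beta\lambda D^2+\gamma PD,\qquad |G|\le C(1+|\nabla\bu|^2).
\]
By Lemma \ref{fields},
\begin{equation}\label{ell}
\|\nabla\bu\|_{L^p}\le C(1+\|F\|_{L^p})\quad(2\le p\le\infty),\qquad
\|\tu\|_{L^\infty}+\|\nabla\tu\|_{L^2}\le C\|\Div\tu\|_{L^2}.
\end{equation}

\begin{lem}\label{hoff}
With $Y=1+\|\sqrt\rho\,\tu\|_{L^2}^2$,
\[
\sup_{t\le T}\big(\|\bu\|_{H^1}^2+tY\big)+\int_0^T\big(Y+\|F\|_{H^1}^2+t\|\nabla\tu\|_{L^2}^2\big)dt\le C .
\]
The factors $t$ may be dropped if $C$ is allowed to depend on $Y(0)$.
\end{lem}

\begin{proof}
Let $X=1+\int_\Omega F^2/\nu\,dx$. Then $X(0)+\int_0^TX\,dt\le C$ by \eqref{en}. Multiply the second equation of \eqref{Feq} by $2F/\nu$ and use \eqref{ell}:
\[
X'+2\|\sqrt\rho\,\tu\|_{L^2}^2\le C(1+\|F\|_{L^3}^3)\le CX(1+\|F\|_{H^1})\le\|\sqrt\rho\,\tu\|_{L^2}^2+CX^2 .
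\]
Gronwall's inequality bounds $\sup X$ and $\int_0^TY\,dt$. In particular,
\[
\|\nabla\bu\|_{L^4}^4\le C\big(1+\|F\|_{L^2}^2\|F\|_{H^1}^2\big)\le CY .
\]
The material derivative of the first equation of \eqref{Feq} is
\[
\rho(\partial_t+\bu\cdot\nabla)\tu=\nabla\dot F+D\nabla F-(\nabla\bu)\nabla F .
\]
Testing with $\tu$ gives
\[
\frac12Y'+\int_\Omega\nu(\Div\tu)^2dx\le\|G\|_{L^2}\|\Div\tu\|_{L^2}+C\|\nabla\bu\|_{L^2}\|\sqrt\rho\,\tu\|_{L^2}\|\tu\|_{L^\infty}.
\]
By \eqref{ell}, $Y'+c\|\nabla\tu\|_{L^2}^2\le CY$. Integrate this inequality with or without the factor $t$.
\end{proof}

\begin{lem}\label{lip}
We have $\rho\ge C^{-1}\inf\rho_0$ and
\[
\int_0^T\big(\|F\|_{W^{1,q}}+\|\nabla\bu\|_{L^\infty}\big)^{1+\frac1q}dt\le C .
\]
\end{lem}

\begin{proof}
Interpolating between $L^2$ and $L^\infty$,
\begin{equation}\label{interp}
\|\nabla F\|_{L^q}\le CY^{\frac1q}\|\nabla\tu\|_{L^2}^{1-\frac2q}\le Ct^{\frac1q-\frac12}\big(Y+t\|\nabla\tu\|_{L^2}^2\big)^{\frac12}.
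\end{equation}
By H\"older's inequality the right side is bounded in $L^s(0,T)$ for $s<q/(q-1)$. Now use $W^{1,q}\subset L^\infty$, \eqref{ell} and $\dot\rho=-\rho D$.
\end{proof}

\begin{lem}\label{high}
With $C$ depending also on $\|\rho_0^\beta\|_{W^{1,q}}$,
\begin{equation}\label{w1q}
\sup_{t\le T}\|\rho\|_{W^{1,q}}+\int_0^T\|\nabla^2\bu\|_{L^q}^{1+\frac1q}dt\le C .
\end{equation}
With $C$ depending also on $\|(\rho_0,\bu_0)\|_{H^2}$ and $\inf\rho_0$, we have $\sup_{t\le T}\|(\rho,\bu)\|_{H^2}\le C$.
\end{lem}

\begin{proof}
The bulk viscosity satisfies
\begin{equation}\label{lam}
\dot\lambda=-\beta\lambda\,\frac{F+\lambda^{\gamma/\beta}}{2\mu+\lambda}.
\end{equation}
The right side is affine in $F$ and is $C^1$ in $\lambda\ge0$. Let $\Lambda=1+\|F\|_{L^\infty}+\|\nabla\bu\|_{L^\infty}$, which is bounded in $L^1(0,T)$. Differentiating \eqref{lam},
\[
\frac d{dt}\|\nabla\lambda\|_{L^q}\le C\Lambda\|\nabla\lambda\|_{L^q}+C\|\nabla F\|_{L^q}.
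\]
Hence $\lambda$ is bounded in $W^{1,q}$, and so are $\rho=\lambda^{1/\beta}$ and $P$. Since $D=(F+P)/\nu$,
\begin{equation}\label{d2u}
\|\nabla^2\bu\|_{L^p}\le C\|\nabla F\|_{L^p}+C\big\|(1+|F|)\nabla\lambda\big\|_{L^p}\qquad(p=2,q).
\end{equation}
Together with Lemma \ref{lip}, this proves \eqref{w1q}.

For the second assertion take $q=4$. Now $Y(0)\le C$, and $\lambda$ stays in a compact subset of $(0,\infty)$. By Lemma \ref{hoff}, $F$ is bounded in $L^\infty(0,T;H^1)$ and $\tu$ in $L^2(0,T;H^1)$. Therefore $\nabla F=\rho\tu$ is bounded in $L^2(0,T;H^1)$. By \eqref{d2u}, $\nabla^2\bu$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;L^4)$. Differentiating \eqref{lam} twice, we obtain
\[
\frac d{dt}\|\nabla^2\lambda\|_{L^2}\le C\Lambda\big(\|\nabla^2\lambda\|_{L^2}+\|\nabla\lambda\|_{L^4}^2\big)+C\big(\|\nabla^2\bu\|_{L^4}+\|\nabla F\|_{L^4}\big)\|\nabla\lambda\|_{L^4}+C\|\nabla^2F\|_{L^2}.
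\]
Gronwall's inequality finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{s5}

\subsection{Proof of Theorem \ref{thm1}}
Let $T^*$ be the maximal existence time of the solution given by Lemma \ref{local}, and suppose that $T^*<\infty$. Since $\beta\ge\frac12$, Proposition \ref{upper} bounds $\rho$ on $[0,T^*)$. Lemmas \ref{lip} and \ref{high} then bound $1/\rho$ and $\|(\rho,\bu)\|_{H^2}$ on the same interval. Lemma \ref{local} extends the solution beyond $T^*$, a contradiction. Uniqueness follows from Lemma \ref{local}, and \eqref{bounds} from Proposition \ref{upper} and Lemma \ref{lip}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Choose smooth radial data $(\rho_0^n,\bu_0^n)$ satisfying \eqref{data}, with $\int\rho_0^n=\int\rho_0$. We may arrange that $\rho_0^n\to\rho_0$ a.e. and $\bu_0^n\to\bu_0$ in $H^1$, that $\liminf_n\inf\rho_0^n\ge\inf\rho_0$, and that these data have size at most $2N_0$. Let $(\rho^n,\bu^n)$ be the solutions from Theorem \ref{thm1}. Proposition \ref{upper} and Lemmas \ref{hoff} and \ref{lip} hold uniformly in $n$.

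Fix $0<t_0<T$. By \eqref{Feq} and \eqref{interp}, $F^n$ and $\bu^n$ are bounded in $L^2(t_0,T;W^{1,q})$, and their time derivatives in $L^2(t_0,T;L^2)$. The Aubin--Lions lemma applies on $(t_0,T)$, and Lemma \ref{lip} controls the interval $(0,t_0)$. Along a diagonal subsequence we get, for every $T$,
\[
(F^n,\bu^n)\to(F,\bu)\qquad\text{in }L^1(0,T;C(\overline\Omega)).
\]
By Lemma \ref{lip}, the flows $X^n$ of $\bu^n$ are uniformly bi-Lipschitz. They converge uniformly to the flow of $\bu$. Their Jacobians $\mathcal J^n$ satisfy $|\log\mathcal J^n|\le C$ and
\[
\rho^n\circ X^n=\frac{\rho_0^n}{\mathcal J^n},\qquad
\partial_t\log\mathcal J^n=H\Big(F^n\circ X^n,\frac{\rho_0^n}{\mathcal J^n}\Big),\qquad
H(F,\rho)=\frac{F+\rho^\gamma}{2\mu+\rho^\beta}.
\]
For bounded $\rho\ge0$, the function $H$ is continuous and $|\rho H_\rho|\le C(1+|F|)$. Thus the differential equation is Lipschitz in $\log\mathcal J^n$, with a constant that is bounded in $L^1(0,T)$. By Gronwall's inequality, $\mathcal J^n$ converges uniformly in $t$ at every point where $\rho_0^n$ converges. Changing variables, we conclude that $\rho^n\to\rho$ in $C([0,T];L^p)$ for all $p<\infty$.

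It follows that $P(\rho^n)$, $\lambda(\rho^n)$ and $\nabla\Phi^n$ converge strongly. We can therefore pass to the limit in every term of the weak formulation. The stated bounds follow by lower semicontinuity.

If $\rho_0^\beta\in W^{1,q}$, choose the approximations so that $(\rho_0^n)^\beta$ is bounded in $W^{1,q}$. To do so, approximate $\rho_0^\beta$ by smooth positive radial functions, and multiply by constants tending to $1$ to restore the mass. Then \eqref{w1q} is uniform in $n$, and the limit is a strong solution. \qed

\subsection{Proof of Theorem \ref{thm3}}
Let $R_*$ be the constant of Proposition \ref{upper} for data of size $2N_0$. It depends on neither $T$ nor $\beta$. Choose $\beta_0\in[\frac14,\frac12)$ with $R_*^{1-2\beta_0}\le2$. For $\beta_0\le\beta\le1$ the two preceding proofs apply unchanged, and $\rho\le R_*$ for all times.

It suffices to prove the decay for the solutions of Theorem \ref{thm1}, since it passes to the limit. The relative energy
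\[
\mathcal E=\Big\langle\frac12\rho u^2+\frac{\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1}\Big\rangle
\]
is comparable to $\av{\rho u^2+(\rho-\bar\rho)^2}$, and $\mathcal E'=-\cD$. Let $\psi=r^{-1}\int_0^r(\rho-\bar\rho)s\,ds$. Then $|\psi_r|\le C$ and $|\av{\rho u\psi}|\le C\mathcal E$. Moreover,
\[
\frac d{dt}\av{\rho u\psi}=\av{(P-\nu D)(\rho-\bar\rho)+\rho u^2(\psi_r-\rho)}\ge c\av{(\rho-\bar\rho)^2}-C\cD ,
\]
where we used $\av{\rho u^2}\le C\cD$. For small $\varepsilon>0$, the quantity $\mathcal E_\varepsilon=\mathcal E-\varepsilon\av{\rho u\psi}$ is comparable to $\mathcal E$ and satisfies $\mathcal E_\varepsilon'\le-c\,\mathcal E_\varepsilon$. This gives the exponential decay. \qed

\end{document}
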